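# The sharp rate in "Volume Above Distance Below"

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^m$ be a closed connected oriented Riemannian manifold, $m\ge2$. Suppose that a closed oriented Riemannian $m$-manifold $X$ has volume at most $\operatorname{Vol}(M)+\varepsilon$ and admits a degree one map to $M$ that increases distances by at most $\varepsilon$. We prove that the intrinsic flat distance from $X$ to $M$ is at most $C(M)\,\varepsilon^{2/(m+1)}$, and that this exponent is optimal for every $M$. No diameter bound and no pointwise bound on the metric tensor are needed. The same estimate holds for almost 1-Lipschitz maps from integral current spaces. For targets with boundary we obtain a rate that requires no bound on the boundary area.

## 1. Introduction

Throughout, $M=(M^m,g_0)$ is a compact, connected, oriented, smooth Riemannian manifold with $m\ge 2$ and length distance $d_M$. The letters $C,c$ denote positive constants depending only on $(M,g_0)$. We write $d_{\mathcal F}$ for the intrinsic flat distance of Sormani and Wenger [SW].

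### Known results

Allen, Perales and Sormani [APS] proved the following for closed $M$. If
$$g_j\ge (1-o(1))g_0,\qquad \operatorname{Diam}(M,g_j)\le D,\qquad \operatorname{Vol}(M,g_j)\to\operatorname{Vol}(M,g_0),$$
then $d_{\mathcal F}((M,g_j),(M,g_0))\to0$. Later work goes in two directions.

* **Boundary.** Allen and Perales [AP] treated manifolds with boundary. Allen and Bryden [AB2] reduced the additional hypothesis to a uniform bound on $\operatorname{Area}(\partial M,g_j)$.
* **Singular domains.** Basso, Creutz and Soultanis [BCS] and Del Nin and Perales [DP] proved Lipschitz–volume rigidity for maps from integral current spaces onto convex bodies, and used it to identify intrinsic flat limits. Züst [Z] proved rigidity for a class of targets that includes every $M$ considered here. Combined with Wenger's compactness theorem [W2], this gives a qualitative convergence theorem for 1-Lipschitz maps of degree one, under uniform bounds on diameter and boundary mass.

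These convergence theorems rest on Egorov's theorem or on compactness. To my knowledge, no rate of convergence was known, even for smooth metrics $g\ge g_0$ of bounded diameter.

### New results

**Theorem A.** *Let $M$ be closed and $0<\varepsilon\le1$. Let $(X,d,T)$ be an $m$-dimensional integral current space with $\partial T=0$ and $\mathbf M(T)\le \operatorname{Vol}(M)+\varepsilon$. Assume one of the following.*

*(i) There is a $(1+\varepsilon)$-Lipschitz map $f:X\to M$ with $f_\#T=[\![M]\!]$.*

*(ii) $X$ is a closed connected oriented smooth manifold with a continuous Riemannian metric, $T=[\![X]\!]$, and there is a continuous map $f:X\to M$ of degree one such that*
$$d(x,y)\ge d_M(f(x),f(y))-\varepsilon\qquad\text{for all }x,y\in X.$$

*Then*
$$d_{\mathcal F}(X,M)\le C\varepsilon^{2/(m+1)}\qquad\text{and}\qquad|\mathbf M(T)-\operatorname{Vol}(M)|\le C\varepsilon .$$

**Theorem B.** *For every closed $M$ and every sufficiently small $\varepsilon>0$, there is a smooth metric $g$ conformal to $g_0$ with*
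$$g_0\le g\le4g_0,\qquad \operatorname{Vol}(M,g)\le\operatorname{Vol}(M,g_0)+\varepsilon,\qquad d_{\mathcal F}\big((M,g),(M,g_0)\big)\ge c\,\varepsilon^{2/(m+1)}.$$

**Theorem C.** *Let $M$ have nonempty smooth boundary and let $0<\varepsilon\le 1$. Let $(X,d,T)$ be an $m$-dimensional integral current space with $\mathbf M(T)\le\operatorname{Vol}(M)+\varepsilon$. Suppose $f:X\to M$ is $(1+\varepsilon)$-Lipschitz, $f_\#T=[\![M]\!]$ and $f(\operatorname{spt}\partial T)\subset\partial M$. Then*
$$d_{\mathcal F}(X,M)\le C\varepsilon^{1/m}.$$

Theorems A and B give the optimal rate in the theorem of [APS]. Theorem A also removes the diameter bound and allows the topology to change. In case (ii) it replaces the pointwise lower bound on the metric tensor by a lower bound on distances with an additive error. For example, metrics $g_j$ on $M$ converge to $g_0$ in the volume preserving intrinsic flat sense as soon as
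$$\sup_{M\times M}(d_{g_0}-d_{g_j})\to0\qquad\text{and}\qquad \limsup_j\operatorname{Vol}(M,g_j)\le\operatorname{Vol}(M,g_0).$$

Theorem C removes both the diameter bound and the boundary area bound from [AB2], and adds a rate. I do not claim that the exponent $1/m$ is optimal.

*Remark.* The first example in [AB2, §3] is intended to show that the area bound is necessary. It consists of metrics $g_j\ge g_0$ on the flat unit disc which equal $g_0$ outside a collar of width $2/j$. The volume of the collar tends to $0$ and the boundary area tends to $\infty$. Non-convergence is inferred there from the blow-up of the area. However, mass is only lower semicontinuous, and the sequence does converge, as Theorem C asserts. To see this directly, glue the two spaces along the disc of radius $1-2/j$, which embeds isometrically in both. The difference of the two currents is carried by the two collars, so its mass tends to $0$.

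### Method and sources

A detour of width $w$ costs length $w^2$. A volume excess $\varepsilon$, averaged over a tube of width $w$, costs length $\varepsilon w^{1-m}$. These balance at $w^{m+1}=\varepsilon$, which explains the exponent.

Averaging over families of curves is used in this setting in [AS] and [AB1]. The BV estimate for push-forwards of currents is due to Ambrosio and Kirchheim [AK] and is used for rigidity in [Z]. The projection in Lemma 1 adapts an idea of Burago and Ivanov [BI]. Filling by a linear homotopy in a Banach space follows [SW, §5].

## 2. Facts about currents

We use the metric currents of [AK], and we replace $X$ by its completion, which is separable. For an integral current $S$ let
$$\mathcal F(S)=\inf\{\mathbf M(S_1)+\mathbf M(S_2): S=S_1+\partial S_2,\ S_1,S_2\text{ integral}\}.$$
Then $d_{\mathcal F}(X,M)$ is the infimum of $\mathcal F(i_\#T-j_\#[\![M]\!])$ over isometric embeddings $i,j$ into a common complete metric space. We write $dp$ or $\operatorname{vol}$ for the volume measure of $g_0$. Besides the basic calculus of currents, we use three facts.

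**(F1)** [AK, Proposition 5.1]. Let $T$ be a normal $m$-current, let $\Psi$ be a bounded Lipschitz function vanishing on $\operatorname{spt}\partial T$, and let $\pi_k,\pi_k'$ be 1-Lipschitz. Then
$$|T(\Psi,\pi_1,\dots,\pi_m)-T(\Psi,\pi'_1,\dots,\pi'_m)|\le \operatorname{Lip}(\Psi)\sum_k\int_{\operatorname{spt}\Psi}|\pi_k-\pi_k'|\,d\|T\|.$$

**(F2)** [AK, Theorems 5.6 and 5.7]. Let $T\in\mathbf I_m(X)$ and let $\sigma:X\to\mathbb R$ be Lipschitz. For almost every $a$, the current $T\llcorner\{\sigma\le a\}$ is integral, with boundary $(\partial T)\llcorner\{\sigma\le a\}+\langle T,\sigma,a\rangle$. The slice $\langle T,\sigma,a\rangle$ is carried by $\{\sigma=a\}$, and $\int\|\langle T,\sigma,a\rangle\|\,da\le\operatorname{Lip}(\sigma)\|T\|$.

Applied in oriented charts to a Lipschitz map $f:X\to M$, the same theorems give slices $T_p$ for almost every $p\in M$. Each $T_p$ is a finite integer combination of Dirac masses in $f^{-1}(p)$. For bounded Borel $\phi$,
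$$f_\#(T\llcorner\phi)=[\![M]\!]\llcorner u_\phi,\qquad u_\phi(p)=T_p(\phi).$$
The signed measure $\int T_p\,dp$ has total variation measure $\int\|T_p\|\,dp$.

**(F3)** [W1, Definition 2.8 and Theorem 2.9]. Let $a,b$ be $L$-Lipschitz maps from $X$ to a Banach space, and put $H(t,x)=(1-t)a(x)+tb(x)$. For $S\in\mathbf I_k(X)$ with bounded support, $k\geq 1$, the current $\Pi S=H_\#([0,1]\times S)$ is integral, and
$$b_\#S-a_\#S=\partial \Pi S+\Pi\partial S,\qquad \mathbf M(\Pi S)\le(k+1)L^k\int|a-b|\,d\|S\|.$$
The mass bound follows term by term from the defining formula for $[0,1]\times S$, because $H(t,\cdot)$ is $L$-Lipschitz and $|\partial_tH|=|a-b|$.

## 3. Reduction to admissible maps

Since $d_{\mathcal F}(X,M)\le\mathbf M(T)+\operatorname{Vol}(M)$, it suffices to prove Theorems A and C for $\varepsilon$ small in terms of $M$. We assume this from now on.

Let $T\in \mathbf I_m(X)$ satisfy $\mathbf M(T)\le\operatorname{Vol}(M)+\varepsilon$. Call $f:X\to M$ **$\varepsilon$-admissible** if it is $(m+1)$-Lipschitz, $f_\#T=[\![M]\!]$, $f(\operatorname{spt}\partial T)\subset\partial M$, and
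$$d_M(f(x),f(x'))\le d(x,x')+\varepsilon\quad\text{for all }x,x'\in X,\tag{1}$$
$$\mathbf M\big(f_\#(T\llcorner A)\big)\le(1+\varepsilon)\|T\|(A)\quad\text{for all Borel }A\subset X.\tag{2}$$
The maps in Theorems A(i) and C are $C\varepsilon$-admissible. Indeed, (1) holds with error $\varepsilon\operatorname{Diam}M$, and (2) holds with factor $(1+\varepsilon)^m$.

We will use (1) as follows. If $y:M\to\mathbb R$ is $\Lambda$-Lipschitz, put $\hat y(x)=\inf_{x'}\big(y(f(x'))+\Lambda d(x,x')\big)$. Then
$$\operatorname{Lip}(\hat y)\le\Lambda,\qquad y\circ f-\Lambda\varepsilon\le\hat y\le y\circ f.\tag{3}$$

**Lemma 1.** *In the situation of Theorem A(ii) there is a $C\varepsilon$-admissible map $F:X\to M$.*

*Proof.* Embed $M$ smoothly in a Euclidean space. Apply (3) to each coordinate function and compose with the nearest point projection onto $M$. This gives a $C$-Lipschitz map $f_1:X\to M$ within distance $C\varepsilon$ of $f$.

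Next apply (3) to $d_p=d_M(p,\cdot)$. This gives functions $\phi_p(x)$, which are 1-Lipschitz in each of $p$ and $x$, with
$$|\phi_p(x)-d_p(f_1(x))|\le C\varepsilon.$$

Fix a smooth radial probability density on $\mathbb R^m$, supported in an annulus whose outer radius is less than the injectivity radius of $M$. Let $\kappa(q,p)\,dp$ be its push-forward under $\exp_q$, and put $K_p(q)=m\,\kappa(q,p)\nabla d_p(q)$. This is smooth in $(p,q)$. Since $\nabla d_p(q)=-z/|z|$ for $p=\exp_qz$, radial symmetry gives
$$\int|K_p(q)|\,dp=m,\qquad\int\langle\nabla d_p(q),v\rangle K_p(q)\,dp=v\quad(v\in T_qM).\tag{4}$$

Define a smooth map $P:M\times L^1(M)\to M$ by
$$P(q,\psi)=\exp_qV_\psi(q),\qquad V_\psi(q)=\int(\psi(p)-d_p(q))K_p(q)\,dp.$$
Suppose $|\psi(p)-d_p(q)|\le C\varepsilon$ for all $p$. Then $|V_\psi(q)|\le C\varepsilon$, and (4) gives $\nabla_vV_\psi=-v+O(\varepsilon|v|)$ at $q$.

By the Jacobi equation, for $|V|$ small the derivative of $\exp_{q(t)}V(t)$ is
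$$\tau(\dot q+D_tV)+O\big(|V|^2(|\dot q|+|D_tV|)\big),$$
where $\tau$ is parallel transport along $s\mapsto\exp_q(sV)$. At points $(q,\psi)$ as above, we therefore have
$$dP(v,\dot\psi)=\tau\int\dot\psi(p)K_p(q)\,dp+O\big(\varepsilon(|v|+\|\dot\psi\|_{L^1})\big).$$

Set $F(x)=P(f_1(x),\phi_\bullet(x))$. This map is Lipschitz and lies within $C\varepsilon$ of $f$. Hence it has degree one and satisfies (1) with error $C\varepsilon$.

By the theorems of Rademacher and Fubini, at almost every $x$ the map $f_1$ and almost all the functions $\phi_p$ are differentiable. By dominated convergence, $\phi_\bullet$ is differentiable at such $x$ as a map into $L^1(M)$. Thus
$$dF_x=\tau A+O(\varepsilon),\qquad A=\int K_p(f_1(x))\otimes d\phi_p(x)\,dp.$$
The sum of the singular values is a norm. By (4) and $|d\phi_p|\le1$, the singular values of $A$ therefore sum to at most $m$. So $|A|\le m$, and $|\det A|\le1$ by the arithmetic–geometric mean inequality.

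It follows that $|dF|\le m+1$ and $|\det dF|\le1+C\varepsilon$ almost everywhere. The first bound makes $F$ $(m+1)$-Lipschitz. The second gives (2), with $C\varepsilon$ in place of $\varepsilon$, by the area formula. ∎

After renaming $C\varepsilon$ as $\varepsilon$, we may assume in Sections 4–7 that $f$ is $\varepsilon$-admissible.

## 4. The local estimate

We first show that most of $T$ forms a single sheet over $M$.

**Lemma 2.** *There are a measurable set $G\subset M$ with $\operatorname{vol}(M\setminus G)\le C\varepsilon$, a measurable map $\xi:G\to X$, and a nonnegative measure $\beta$ on $X$ with $\beta(X)\le C\varepsilon$, such that*
$$f(\xi(p))=p,\quad T_p=\delta_{\xi(p)}\quad(p\in G),\qquad\quad\|T\|\le\xi_\#(\operatorname{vol}|_G)+\beta.\tag{5}$$
*Moreover $|\mathbf M(T)-\operatorname{Vol}(M)|\le C\varepsilon$.*

*Proof.* By (F2) and (2), $|\int T_p(A)\,dp|\le(1+\varepsilon)\|T\|(A)$ for every Borel set $A$. Taking total variations gives
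$$\int\|T_p\|\,dp\le(1+\varepsilon)\|T\|.$$
Since $f_\#T=[\![M]\!]$, we have $T_p(1)=1$ almost everywhere. So either $T_p$ is a single Dirac mass $\delta_{\xi(p)}$, or $\mathbf M(T_p)\ge2$. Let $G$ be the set where the first alternative holds. The map $\xi$ is measurable because $\phi\circ\xi=u_\phi$ on $G$ for every bounded Borel $\phi$. We have
$$\operatorname{Vol}(M)+\operatorname{vol}(M\setminus G)\le(1+\varepsilon)\mathbf M(T)\le\operatorname{Vol}(M)+C\varepsilon.$$
All the claims follow, with $\beta=(1+\varepsilon)\|T\|-\xi_\#(\operatorname{vol}|_G)$. ∎

Put $\nu=f_\#\|T\|$ and $\mu=f_\#\beta$. Then
$$\nu\le\operatorname{vol}+\mu,\qquad\mu(M)\le C\varepsilon.\tag{6}$$

Fix a smooth radial probability density $\rho$ supported in the open unit ball of $\mathbb R^m$, and let $\eta=\rho*\rho$. Write $\rho_r=r^{-m}\rho(\cdot/r)$, and define $\eta_r$ likewise. We use a convolution square because of the identity
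$$y\,\eta(y)=\int2z\,\rho(z)\rho(y-z)\,dz,\tag{7}$$
which follows from the substitution $z\mapsto y-z$.

Let $\phi:X\to\mathbb R$ be bounded and 1-Lipschitz, and let $u=u_\phi\in L^1(M)$. Fix a small $r_0=r_0(M)>0$. For $0<r<r_0$ and $\operatorname{dist}(p,\partial M)>4r$, define
$$U(p,r)=\int_{T_pM}u(\exp_p(rz))\,\eta(z)\,dz,$$
$$e(p,r)=r^2+\min\{1,\varepsilon/r\}+r^{-m}\mu(B(p,3r)).$$
The condition on $p$ is vacuous if $M$ is closed. The function $U$ is smooth.

The next lemma shows that, while moving in $M$, a slow change of the averaging radius costs only a second order amount.

**Lemma 3.** *For $v\in T_pM$ and $s\in\mathbb R$,*
$$|dU_{(p,r)}(v,s)|\le\big(1+Ce(p,r)\big)\sqrt{|v|^2+4s^2}.$$

*Proof.* Write $B=B(p,3r)$, $e=e(p,r)$ and $b=r^{-m}\mu(B)$. Let $y=(y_1,\dots,y_m):B\to B_{3r}\subset\mathbb R^m$ be oriented normal coordinates. Their volume density is at most $1+Cr^2$. Each $y_k$ is $\Lambda$-Lipschitz with $\Lambda=1+Cr^2\le2$, and we extend it to $M$ with the same constant. Let $\tilde u=u\circ\exp_p$ on $B_{3r}$.

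*Step 1: a Euclidean gradient bound.* For $\psi\in C_c^\infty(B_{3r})$, let $\Psi=\psi\circ y\circ f$ on $f^{-1}(B)$ and $\Psi=0$ elsewhere. Then $\operatorname{Lip}\Psi\le C\operatorname{Lip}\psi$, and $\Psi$ vanishes on $\operatorname{spt}\partial T$. By (F2) and the product rule,
$$\int\tilde u\,\partial_1\psi\,dy=T(\phi,\Psi,y_2\circ f,\dots,y_m\circ f)=-T(\Psi,\phi,y_2\circ f,\dots,y_m\circ f).\tag{8}$$
The right side has modulus at most $C\int_B|\psi\circ y|\,d\nu$. The first coordinate direction is arbitrary, so $\tilde u\in BV(B_{3r})$ and
$$|D\tilde u|(B_{3r})\le C\nu(B)\le Cr^m(1+b).\tag{9}$$

For a finer bound, replace $y_k\circ f$ in the last term of (8) by the function $\hat y_k$ from (3). Then (F1) gives
$$\Big|\int\tilde u\,\partial_1\psi\,dy\Big|\le\Lambda^{m-1}\int_B|\psi\circ y|\,d\nu+C\varepsilon\operatorname{Lip}(\psi)\,\nu(B).$$
Take $\psi=\rho_r(a-\cdot)$ with $|a|\le r$, and use (6). Since the direction is again arbitrary,
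$$|\nabla(\tilde u*\rho_r)(a)|\le1+Cr^2+Cb+C(\varepsilon/r)(1+b).$$
If $r\ge\varepsilon$, the right side is at most $1+Ce$. If $r<\varepsilon$, then $e\ge1+b$, and (9) bounds the left side by $Ce$. In both cases
$$|\nabla(\tilde u*\rho_r)(a)|\le1+Ce\qquad(|a|\le r).\tag{10}$$

*Step 2: differentiating $U$.* Let $p_t=\exp_p(tv)$, and let $\tau_t$ be parallel transport along this curve. Then
$$U(p_t,r+ts)=\int\tilde u(\Phi_t(z))\eta(z)\,dz,\qquad\Phi_t(z)=\exp_p^{-1}\exp_{p_t}\big((r+ts)\tau_tz\big).$$
We have $\Phi_0(z)=rz$. The vector $\dot\Phi_0(z)$ is the coordinate expression of $J(1)$, where $J$ is the Jacobi field along $\lambda\mapsto\exp_p(\lambda rz)$ with $J(0)=v$ and $J'(0)=sz$. The initial data $(0,sz)$ contribute exactly $sz$. For $|z|\le2$, the data $(v,0)$ contribute $v+O(r^2|v|)$. Hence
$$dU(v,s)=\int\eta_r(y)\Big(v+\frac{s\,y}r+O(r^2|v|)\Big)\cdot dD\tilde u(y).$$
This formula is clear for smooth $\tilde u$ and extends to BV functions by approximation.

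By (9), the error term contributes at most $Cr^2(1+b)|v|\le Ce|v|$. By (7) and the evenness of $\rho$, the remaining part equals
$$\int(v+2sz)\cdot\nabla(\tilde u*\rho_r)(rz)\,\rho(z)\,dz.$$
Since $\int z\rho(z)\,dz=0$, the Cauchy–Schwarz inequality gives $\int|v+2sz|\rho(z)\,dz\le\sqrt{|v|^2+4s^2}$. Now apply (10). ∎

Fix a dense sequence $(x_k)$ in $X$, and consider the countably many functions $\phi=\min\{d(\cdot,x_k),n\}$ with $k,n\in\mathbb N$. Remove a null set from $G$ so that every $p\in G$ is a Lebesgue point of each $u_\phi$, with value $\phi(\xi(p))$. For $p,q\in G$ we then have
$$d(\xi(p),\xi(q))=\sup_\phi|u_\phi(p)-u_\phi(q)|.\tag{11}$$
Also, for each of these $\phi$,
$$U(p',r)\to u_\phi(p)\quad\text{as }r\to0\text{ with }d_M(p,p')\le r.\tag{12}$$

## 5. From distance estimates to flat estimates

**Lemma 4.** *Let $G'\subset G$, and let $h:G'\to(0,\infty]$ be bounded away from zero and not identically infinite. Suppose that*
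$$|d(\xi(p),\xi(q))-d_M(p,q)|\le h(p)+h(q)\qquad(p,q\in G').\tag{13}$$
*Then there are isometric embeddings $i,j$ of $X,M$ into a Banach space such that $\Delta(x)=|i(x)-j(f(x))|$ satisfies $\Delta\circ\xi\le h$ on $G'$. Moreover, for every $S\in\mathbf I_m(X)$,*
$$\mathcal F\big(i_\#S-(j\circ f)_\#S\big)\le C\int\min\{\Delta,1\}\,d\big(\|S\|+\|\partial S\|\big).\tag{14}$$

*Proof.* Extend $d$ and $d_M$ to $X\sqcup M$ by
$$d(x,q)=\inf_{p\in G'}\big(d(x,\xi(p))+h(p)+d_M(p,q)\big).$$
The inequalities $d(x,x')\le d(x,q)+d(x',q)$ and $d_M(q,q')\le d(x,q)+d(x,q')$ follow from the two halves of (13). The other triangle inequalities are immediate. Embed this metric space isometrically in a separable Banach space. Then $\Delta(\xi(p))=d(\xi(p),p)\le h(p)$.

Let $I$ be the integral in (14). The function $\Delta$ is $(m+2)$-Lipschitz. By (F2) there is $a\in(1,2)$ such that $S'=S\llcorner\{\Delta\le a\}$ is integral and $\mathbf M(\langle S,\Delta,a\rangle)\le CI$. Consequently
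$$\mathbf M(S-S')\le I,\qquad\int\Delta\,d(\|S'\|+\|\partial S'\|)\le CI.$$
The support of $S'$ is bounded, because its image under $i$ lies within distance $2$ of $j(M)$. So (F3) gives $\mathcal F(i_\#S'-(j\circ f)_\#S')\le CI$. The two push-forwards of $S-S'$ have mass at most $CI$, and (14) follows. ∎

## 6. Proof of Theorem A

The mass estimate is part of Lemma 2. For the flat estimate, put
$$w=\varepsilon^{1/(m+1)},\qquad\ell_0=\operatorname{Diam}M,\qquad r(t)=w\,t^{3/4}\quad(0<t\le\ell_0).$$
For small $\varepsilon$ we have $r(t)<r_0$. Also $\varepsilon\le w^3$, because $m\ge2$.

Let $p\ne q$ be points of $G$. Let $o$ be a midpoint of $p$ and $q$, put $\ell=d_M(p,q)/2$, and let $\gamma:[0,\ell]\to M$ be a unit speed minimizing geodesic from $p$ to $o$. Since $t\le r(t)$ for small $t$, (12) and Lemma 3 give
$$|U(o,r(\ell))-u_\phi(p)|\le\ell+2\int_0^\ell r'^2\,dt+C\int_0^\ell e(\gamma(t),r(t))\,(1+2r')\,dt.$$

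The terms that do not involve $\mu$ satisfy
$$\int_0^{\ell_0}\big(r'^2+r^2(1+2r')\big)\,dt\le Cw^2$$
and
$$\int_0^{\ell_0}\min\{1,\varepsilon/r\}(1+2r')\,dt\le\int_0^{\ell_0}\frac{\varepsilon}{r}\,dt+2\int_0^{r(\ell_0)}\sqrt{\frac\varepsilon r}\,dr\le C\Big(\frac\varepsilon w+\sqrt{\varepsilon w}\Big)\le Cw^2.$$

For the remaining term, the ball $B(\gamma(t),3r(t))$ lies in the annulus
$$A_t(p)=\{z:|d_M(p,z)-t|<3r(t)\},$$
which does not depend on $q$. Define
$$k(p)=\int_0^{\ell_0}r(t)^{-m}\mu(A_t(p))\,(1+2r'(t))\,dt,\qquad h=C(w^2+k).$$
With $C$ large enough, we have shown that $|U(o,r(\ell))-u_\phi(p)|\le\ell+h(p)$. The same bound holds with $q$ in place of $p$. Adding the two bounds and using (11),
$$d(\xi(p),\xi(q))\le d_M(p,q)+h(p)+h(q).$$
The other half of (13) follows from (1), since $h\ge\varepsilon$.

It remains to integrate $h$. Polar coordinates inside the cut locus give $\operatorname{vol}A_t(z)\le Cr(t+3r)^{m-1}$, where $r=r(t)$. Moreover, $z\in A_t(p)$ if and only if $p\in A_t(z)$. By Tonelli's theorem, (6) and $t/r(t)\le C/w$,
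$$\int_Mk\,dp\le C\varepsilon\int_0^{\ell_0}(3+t/r)^{m-1}(1+2r')\,dt\le C\varepsilon w^{1-m}=Cw^2.$$

Apply Lemma 4 with $G'=G$ and $S=T$. Since $\partial T=0$, (5) gives
$$d_{\mathcal F}(X,M)\le C\int\min\{\Delta,1\}\,d\|T\|\le C\Big(\int_Gh\,dp+\beta(X)\Big)\le Cw^2=C\varepsilon^{2/(m+1)}.\qquad∎$$

## 7. Proof of Theorem C

Now put $w=\varepsilon^{1/m}$, so that $\varepsilon\le w^2$. Let $\sigma=\operatorname{dist}(\cdot,\partial M)$, $M'=\{\sigma\ge5w\}$ and $G'=G\cap M'$. Near the boundary, $g_0=d\sigma^2+g_\sigma$ with $g_\sigma$ smooth in $\sigma$. Hence the retraction $R:M\to M'$ along normal geodesics multiplies lengths by at most $1+Cw$. It moves points by at most $5w$.

For $p,q\in G'$, let $\gamma_0$ be a unit speed shortest path in $M$ from $p$ to $q$, and put $\gamma=R\circ\gamma_0$. If $z\in B(\gamma(t),3w)$, then $\gamma_0(t)\in B(z,8w)$. For fixed $z$, this happens on a set of times of measure at most $16w$. Therefore
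$$\int e(\gamma(t),w)\,dt\le C(w^2+\varepsilon/w+\varepsilon w^{1-m})\le Cw,$$
and Lemma 3 gives $|U(p,w)-U(q,w)|\le d_M(p,q)+Cw$.

Lemma 3 with $v=0$, together with (12), gives
$$|U(p,w)-u_\phi(p)|\le C(w+k(p)),\qquad k(p)=\int_0^wr^{-m}\mu(B(p,3r))\,dr.$$
By Tonelli's theorem, $\int_{M'}k\,dp\le C\varepsilon w$. By (11) and (1), condition (13) holds on $G'$ with $h=C(w+k)$.

Take the embeddings of Lemma 4. By (5),
$$\int_{\{\sigma\circ f\ge5w\}}\min\{\Delta,1\}\,d\|T\|\le Cw,$$
$$\int_{\{5w\le\sigma\circ f\le6w\}}\min\{\Delta,1\}\,d\|T\|\le C(w^2+\varepsilon w+\varepsilon)\le Cw^2.$$
The current $\partial T$ is carried by $\{\sigma\circ f=0\}$. So by (F2) there is $a\in(5w,6w)$ such that $S=T\llcorner\{\sigma\circ f>a\}$ is integral, $\partial S=-\langle T,\sigma\circ f,a\rangle$, and
$$\int\min\{\Delta,1\}\,d\|\partial S\|\le Cw.$$
By (14), $\mathcal F(i_\#S-(j\circ f)_\#S)\le Cw$. Finally, (6) gives $\mathbf M(T-S)\le\nu(\{\sigma\le6w\})\le Cw$. Hence $d_{\mathcal F}(X,M)\le Cw=C\varepsilon^{1/m}$. ∎

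## 8. Proof of Theorem B

We build a thin spherical wall of radius $w$ and volume comparable to $w^{m+1}$. It makes many quadruples of points violate, by $cw^2$, an inequality that holds in all small balls of $(M,g_0)$. The inequality is a perturbed form of a standard quadrilateral inequality for nonpositive curvature.

Write $d_0=d_M$. Balls, geodesics and exponential maps refer to $g_0$.

### Step 1: a four-point inequality

Let $\theta=10^{-5}$. Choose $R=R(M)>0$ so small that every ball $\mathcal B$ of radius $10R$ is strongly convex and has the following two properties for all $x\in\mathcal B$:

* $\exp_x^{-1}$ is 2-bi-Lipschitz on $\mathcal B$;
* $2(1-\theta)g_0\le\nabla^2\big(d_0(x,\cdot)^2\big)\le2(1+\theta)g_0$ on $\mathcal B$.

For a metric $d$, put
$$Q_d(x,y,a,b)=\tfrac38\big(d(x,a)^2+d(x,b)^2\big)+\tfrac18\big(d(y,a)^2+d(y,b)^2\big)-\tfrac3{16}d(x,y)^2-\tfrac{1-\theta}4d(a,b)^2.$$
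Given $x,y,a,b\in\mathcal B$, let
$$H(z)=\tfrac34d_0(x,z)^2+\tfrac14d_0(y,z)^2-\tfrac3{16}d_0(x,y)^2.$$
The triangle inequality gives $H(z)\ge\frac1{16}(3d_0(x,z)-d_0(y,z))^2\ge0$. Also
$$Q_{d_0}(x,y,a,b)=\tfrac12(H(a)+H(b))-\tfrac{1-\theta}4d_0(a,b)^2.$$
If $q$ is the midpoint of $a$ and $b$, the Hessian bounds along the segment $ab$ give
$$0\le H(q)\le Q_{d_0}(x,y,a,b)\le H(q)+\tfrac\theta2\,d_0(a,b)^2.\tag{15}$$

### Step 2: the metric

Fix $o\in M$. Let $w>0$ be small, and put $\tau=w^2/R$. Choose a smooth $\chi:M\to[0,1]$ that equals $1$ on the shell $\{w\le d_0(o,\cdot)\le w+\tau\}$ and vanishes outside $\{w-\tau<d_0(o,\cdot)<w+2\tau\}$. Let $g_w=(1+\chi)^2g_0$, with distance $d_w$. Then $g_0\le g_w\le4g_0$, the two metrics agree outside $B(o,2w)$, and
$$\operatorname{Vol}(M,g_w)-\operatorname{Vol}(M,g_0)\le Cw^{m+1}.\tag{16}$$

### Step 3: violating quadruples

Fix a closed ball $\Omega\subset\{v\in T_oM:R\le|v|\le2R\}$ with nonempty interior. For $v\in\Omega$, let $\gamma_v(t)=\exp_o(tv)$ and $q=\gamma_v(1/2)$. Choose a unit vector $n(v)$ normal to $\gamma_v$ at $q$, depending smoothly on $v$. Put
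$$x=\gamma_v(1),\qquad y=\gamma_v(-1),\qquad a=\exp_q(100w\,n),\qquad b=\exp_q(-100w\,n).$$
Here $H(q)=0$ and $d_0(a,b)=200w$, so (15) gives $Q_{d_0}(x,y,a,b)\le w^2/5$.

*Claim 1: $d_w$ and $d_0$ agree on the five pairs other than $(x,y)$.*

It suffices to show that the corresponding segments miss $B(o,2w)$. The segments $xa$, $xb$ and $ab$ lie within $|v|/2+100w$ of $x$, so they miss it when $w$ is small.

Suppose that $ya$ meets $B(o,2w)$. Put $\tilde o=\exp_y^{-1}o$ and $\tilde a=\exp_y^{-1}a$. Then $|t\tilde a-\tilde o|\le4w$ for some $t\in[0,1]$. Since $|\tilde o|=|v|$ and $|\tilde a|\le2|v|$, we have $t\ge1/3$. Thus $|\tilde a-\tilde o/t|\le12w$, so $a$ lies within $24w$ of $\gamma_v([0,2])$. But normal coordinates at $q$ show that this distance is at least $50w$, a contradiction. The same argument applies to $yb$.

*Claim 2: $d_w(x,y)^2\ge d_0(x,y)^2+2w^2$.*

Consider a curve from $x$ to $y$. If it meets $B(o,w)$, it crosses the shell, so its $g_w$-length is at least $d_0(x,y)+\tau$. This suffices, because $d_0(x,y)\ge2R$.

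Otherwise let $\ell$ be its $g_0$-length. We may assume $\ell\le5R$, because $d_0(x,y)\le4R$. The point $z$ halfway along the curve then lies in $B(o,10R)\setminus B(o,w)$. The function $\frac12(d_0(x,\cdot)^2+d_0(y,\cdot)^2)$ has a critical point at $o$, so the Hessian bound gives
$$\tfrac14\ell^2\ge\tfrac12\big(d_0(x,z)^2+d_0(y,z)^2\big)\ge\tfrac14d_0(x,y)^2+(1-\theta)w^2.$$
This proves Claim 2.

The two claims give
$$Q_{d_w}(x,y,a,b)\le\tfrac15w^2-\tfrac38w^2\le-\tfrac18w^2\qquad\text{for every }v\in\Omega.\tag{17}$$

### Step 4: the lower bound

Let $i:(M,d_w)\to Z$ and $j:(M,d_0)\to Z$ be any isometric embeddings into a complete metric space. Suppose that
$$i_\#[\![M]\!]-j_\#[\![M]\!]=S_1+\partial S_2,\qquad\alpha=\mathbf M(S_1)+\mathbf M(S_2).$$
We show that $\alpha\ge cw^2$. We may assume $\alpha\le w^2$. Let $\zeta=\min\{1,\operatorname{dist}(\cdot,j(M))\}$ on $Z$.

Write the volume form of $g_0$ as a finite sum $\sum_k\psi_k\,d\pi_{k1}\wedge\dots\wedge d\pi_{km}$, with smooth functions on $M$ that do not depend on $w$. These functions are $C$-Lipschitz for $d_w$, since $d_w\ge d_0$. Transfer them to $i(M)$ and extend them to $Z$ with the same Lipschitz and supremum bounds.

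Evaluate the identity of currents on $(\zeta\psi_k,\pi_{k1},\dots,\pi_{km})$ and sum over $k$. The current $j_\#[\![M]\!]$ contributes nothing, because $\zeta=0$ on $j(M)$. The right side contributes at most $C\alpha$, because each $\zeta\psi_k$ is bounded by $C$ and is $C$-Lipschitz. Thus
$$\int_M\zeta(i(p))\,dp\le C\alpha.$$

The maps $v\mapsto x,y,q$ are fixed embeddings of $\Omega$. The maps $v\mapsto a,b$ converge in $C^1$ to $v\mapsto q$ as $w\to0$. So for small $w$, each of the four maps $v\mapsto x,y,a,b$ is injective with Jacobian at least $c$. Averaging over $\Omega$, we find $v$ with
$$\zeta(i(x))+\zeta(i(y))+\zeta(i(a))+\zeta(i(b))\le C\alpha<1.$$

Choose $x',y',a',b'\in M$ whose images under $j$ are nearest to $i(x),i(y),i(a),i(b)$. Their mutual $d_0$-distances differ from the corresponding $d_w$-distances by at most $C\alpha$. In particular, they lie in $B(x',10R)$ when $w$ is small. By (15) and (17),
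$$0\le Q_{d_0}(x',y',a',b')\le Q_{d_w}(x,y,a,b)+C\alpha\le-\tfrac18w^2+C\alpha.$$

Hence $d_{\mathcal F}((M,g_w),(M,g_0))\ge cw^2$. In view of (16), Theorem B follows by taking $w$ to be a small fixed multiple of $\varepsilon^{1/(m+1)}$. ∎
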